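# Infill Consistent Estimability of the Regression Slope Under Spatial Confounding Without Separation of Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian random fields, consistent infill estimation of a regression slope under unmeasured spatial confounding rests on two conditions. The confounding must fade at high frequencies, and the exposure can be at most $d/2$ degrees smoother than the confounder. We show that for a large class of non-Gaussian fields neither is needed. We let the confounder be an unknown analytic function of finitely many stationary Gaussian fields of common smoothness, and each exposure an unknown increasing transformation of a Gaussian field. The cross-spectra are arbitrary apart from non-degeneracy. Under mild conditions on the transformations, we determine exactly which slopes are consistently estimable. If the confounder has no additive Gaussian term, all of them are, however smooth the exposures and however strong the fine-scale confounding. This covers lognormal and chi-squared confounders, and every confounder in the class that is bounded on one side. If there is an additive Gaussian term, the slope of a non-Gaussian exposure is estimable if and only if the exposure is at most $d/2$ degrees smoother than the confounder. The slope of a Gaussian exposure is then estimable if and only if the exposure is strictly rougher. One estimator, using noisy data at any dense sequence of sites, is strongly consistent in all estimable cases. The proof recovers the confounder from iterated local covariations, through a new result on when a function is determined by inner products of gradients. We extend the theory to confounders acting at several scales and to arbitrary smooth exposures.

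## 1 Introduction

Suppose an outcome $Y$ and exposures $X$ are observed over a bounded region of $\mathbb R^d$, and $Y(s)=X(s)^T\beta+W(s)$ for an unmeasured process $W$ that depends on $X$. Estimating $\beta$ in this model is the problem of spatial confounding (Clayton et al., 1993; Hodges and Reich, 2010; Paciorek, 2010). Datta and Stein (2026) asked when one realization suffices for consistent estimation, and gave an answer for Gaussian random fields (GRFs). Their differencing estimator is consistent if the cross-covariance of $X$ and $W$ is smoother than the covariance of $X$, and $X$ is less than $d/2$ degrees smoother than $W$. If $X$ is more than $d/2$ degrees smoother, no estimator is consistent.

Both conditions are restrictive. The first is a form of the assumption that confounding disappears at fine scales (Guan et al., 2023), which cannot be checked in a Gaussian model. The second excludes smooth exposures. The non-Gaussian models examined by Datta and Stein (2026) and Huang (2026) have the same threshold, so the two conditions may appear intrinsic to spatial data. This leaves a basic question: *if nothing is assumed about the scales at which confounding acts, when can $\beta$ be estimated consistently?*

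We answer it for the usual non-Gaussian models of geostatistics, which are pointwise functions of stationary GRFs. The answer turns on whether the confounder has an additive Gaussian term. If it does not, both conditions can be dropped. The reason is that the local variability of a non-Gaussian field changes with its level. That variability can be measured from $(X,Y)$ without knowing $\beta$, and it reveals the level of $W$.

We first illustrate this for a lognormal confounder, where two least squares fits give a consistent estimator. We then prove the general sufficient conditions. With several latent sources and an unknown transformation, the local variance alone does not determine $W$. However, the local variance is itself a random field, so we can measure its covariation with $Y$, and continue in this way. We prove that these iterated covariations determine $W$ up to a constant unless $W$ has an additive Gaussian term.

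We next show that our sufficient conditions are necessary, with no boundary case left open. Finally, we treat sums of confounders of different smoothnesses, and show that an arbitrary smooth trend can be separated from a non-Gaussian residual on a bounded domain.

## 2 Setup and related work

Let $\mathcal D=[0,1]^d$. We study the model
$$Y(s)=X(s)^T\beta+W(s),\qquad X_i(s)=h_i(G_i(s)),\quad i=1,\dots,q,\qquad W(s)=g(U(s)).\tag{1}$$
Here $G=(G_1,\dots,G_q)$ and $U=(U_1,\dots,U_k)$ are jointly stationary latent GRFs, and confounding arises from their dependence. The number $k$, the functions $g$ and $h_i$, and the joint covariance are all unknown. An intercept is absorbed in $g$. Affine $g$ and $h_i$ give the Gaussian model. Other choices give transformed Gaussian fields (De Oliveira et al., 1997), Tukey $g$-and-$h$ fields (Xu and Genton, 2017), chi-squared fields, and their sums and products.

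We observe $X$ and $Y$ at the first $n$ sites of a fixed sequence that is dense in $\mathcal D$. Both may carry additive measurement errors. The error vectors are iid, independent of the fields, and have mean zero and finite (possibly zero) variance.

Existing infill theory relies on a separation of scales. Gilbert et al. (2025) use non-spatial variation in the exposure. Yu (2022) and Bolin and Wallin (2025) relate the consistency of generalized least squares to the roughness of the exposure. Engh (2026) develops inference under a restriction on the fine-scale conditional mean of $W$. Huang (2026) settles the boundary $\nu_X=\nu_W+d/2$ in an operator setting, assuming vanishing high-frequency confounding. That paper also extends the threshold to residuals whose expansion coefficients are iid with finite Fisher information. Schnell and Papadogeorgou (2020) obtain identification from a parametric Gaussian covariance structure. We know of no earlier infill result that removes both conditions.

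Several of our ideas have precedents. For independent observations, confounded slopes have been identified through heteroskedasticity (Rigobon, 2003; Klein and Vella, 2010; Lewbel, 2012), Gaussian copulas (Park and Gupta, 2012), and non-Gaussian latent variables (Hoyer et al., 2008). Case (c) of Theorem 1 uses an instrument of Lewbel's type. The dependence of local variance on level is the proportional effect of geostatistics (Chilès and Delfiner, 2012). Quadratic variations of higher-order differences were studied by Istas and Lang (1997), and for transformed GRFs by Chan and Wood (2004). The sources of the geometric argument are given in Section 3.4.

## 3 Sufficient conditions for consistent estimability

### 3.1 Notation and assumptions

We write $|\cdot|$ for the Euclidean norm, $\partial_v$ for the derivative in direction $v$, and $C^\alpha$ for the Hölder class of order $\alpha$. Matrix inequalities refer to the positive semidefinite order.

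**Assumption 1.** $\Xi=(G,U)$ is a zero-mean stationary GRF on $\mathbb R^d$. For some $M$ and all $\omega$, its spectral density matrix satisfies
$$M^{-1}\Phi(\omega)\le F(\omega)\le M\Phi(\omega),\qquad \Phi(\omega)=\operatorname{diag}\{(1+|\omega|)^{-2\nu_a-d}\}.$$
The smoothness $\nu_a>0$ of the coordinate $\Xi_a$ equals $\nu_i$ for $G_i$, and $\nu_W$ for every coordinate of $U$.

This is the spectral condition in Theorem 4 of Datta and Stein (2026), with power-law tails. It allows Matérn marginals and anisotropy. The coherence between $G_i$ and $U$ may stay at any level below one at all frequencies, and need not converge.

**Assumption 2.** The function $g$ is not constant, and the following hold for some $M$.

(i) Each $f\in\{g,h_1,\dots,h_q\}$ satisfies $|\partial^\gamma f(u)|\le\gamma!\exp\{M(1+|\gamma|)(1+|u|^2)\}$ for all $u$ and all multi-indices $\gamma$. Also, $h_i'(x)\ge\exp\{-M(1+x^2)\}$.

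(ii) Along every straight line, the second derivative of $g$ changes sign at most $M$ times.

Part (i) is analyticity with a generous growth bound. Part (ii) excludes endless oscillation. Examples are given in Section 5. Note that $X_i$ is Gaussian exactly when $h_i$ is affine.

**Definition.** The confounder $W$, or the function $g$, has a *Gaussian summand* if $\partial_vg\equiv1$ for some $v\in\mathbb R^k$. Equivalently, after a linear change of the latent coordinates, $W=U_1+g_1(U_2,\dots,U_k)$.

### 3.2 Consistent estimability with a lognormal confounder

The main idea is easiest to see when $q=k=1$ and $W=a_0+a_1e^U$ with $a_1\ne0$. Regress differences of $Y$ on differences of $X$ within a small block. Under fine-scale confounding the fitted slope is not informative about $\beta$. The residuals, however, equal those from regressing differences of $W$ on differences of $X$. Their size is proportional to $e^U$, so it can serve as a covariate in place of $W$.

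Suppose, for this subsection only, that $(X,Y)$ is observed without error on the grid of mesh $1/n$. Take $p$th order differences along the first axis, with $p\ge\max(\nu_1,\nu_W)+d/2$. Group the sites where these are available into cubic blocks of $\lfloor\sqrt n\rfloor^d$ sites, discarding incomplete blocks. In each block $B$, pick a site $s_B$. Let $\hat\sigma_B$ be the root mean squared residual from regressing the differences of $Y$ on those of $X$, without intercept.

**Proposition 1.** *Under Assumptions 1 and 2, the coefficient of $X(s_B)$ in the least squares regression of $Y(s_B)$ on $1$, $X(s_B)$ and $\hat\sigma_B$ converges almost surely to $\beta$.*

All proofs are in the supplementary materials. The proposition places no restriction on $\nu_1-\nu_W$, or on the cross-spectrum beyond Assumption 1.

### 3.3 Consistent estimability with a general confounder

**Theorem 1.** *There is a sequence of estimators $\hat\beta_n$, depending only on the sites and the data, with the following property. For every model (1) satisfying Assumptions 1 and 2, $\hat\beta_{n,i}\to\beta_i$ almost surely if at least one of these conditions holds:*

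*(a) $W$ has no Gaussian summand;*

*(b) $\nu_i<\nu_W$;*

*(c) $X_i$ is not Gaussian and $\nu_i\le\nu_W+d/2$.*

Case (b) is the familiar one of a rough exposure. Case (a) needs neither of the Gaussian conditions. In case (c), the local scale $h_i'(G_i(s))$ of the exposure varies over space. The local covariance of $G_i$ with a Gaussian summand does not, so comparing two regions cancels the confounding.

The estimator selects the least complex model and latent path that reproduce local averages of the data (Section S1.4). It establishes estimability, and is not proposed for computation.

### 3.4 Recovering a function from its brackets

After a linear change of the latent coordinates, the local covariance of $f(U)$ and $f'(U)$, adjusted for $X$, is $\Gamma(f,f')(U)$, where
$$\Gamma(f,f')=\nabla f\cdot\nabla f'.$$
The data therefore reveal, along the path of $U$, the functions
$$\Gamma(g,g),\qquad\Gamma(g,\Gamma(g,g)),\qquad\Gamma(\Gamma(g,g),\Gamma(g,g)),\qquad\dots$$
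We call these the *brackets* of $g$. Formally, a bracket is $\Gamma(f,f')$, where each of $f,f'$ is $g$ or an earlier bracket.

Let $H_x$ be the span of the gradients at $x$ of $g$ and all its brackets. Call $x$ *regular* if $\dim H_x$ is maximal. For analytic $g$, the regular points form a dense open set.

**Theorem 2.** *Let $g:\mathbb R^k\to\mathbb R$ be analytic and satisfy Assumption 2(ii). Then $g$ has no Gaussian summand if and only if $g(x)=g(x')$ for any two regular points $x,x'$ at which all brackets agree.*

Some condition like Assumption 2(ii) is needed, as $g(u)=u+\frac12\sin u$ shows.

The proof shows that the common level sets of $g$ and its brackets are equidistant. If the conclusion fails, the space of these level sets has an isometry with unbounded orbits. A version of the soul and splitting arguments of Cheeger and Gromoll (1972) then produces the direction $v$. Related arguments for equidistant decompositions appear in Boltner (2007), Kapovitch and Lytchak (2022) and Mendes (2022). Mendes and Radeschi (2020) connect such decompositions to algebras of polynomials closed under the Laplacian. Our proof is self-contained.

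## 4 Necessary conditions for consistent estimability

**Theorem 3.** *Take a model (1) satisfying Assumptions 1 and 2 for which none of (a), (b), (c) holds for $X_i$. For every $b\in\mathbb R$ there is a model satisfying the same assumptions, with $\beta_i$ replaced by $\beta_i+b$, that gives an equivalent measure on the paths of $(X,Y)$ over $\mathcal D$. If $b\neq0$, no estimator of $\beta_i$ is consistent under both models.*

Theorems 1 and 3 give the following complete description of when $\beta_i$ is consistently estimable.

| | $X_i$ Gaussian | $X_i$ not Gaussian |
|---|---|---|
| $W$ has no Gaussian summand | always | always |
| $W$ has a Gaussian summand | iff $\nu_i<\nu_W$ | iff $\nu_i\le\nu_W+d/2$ |

The Gaussian model lies in the lower left cell. There, Datta and Stein (2026) gain the range $\nu_W\le\nu_i<\nu_W+d/2$ by restricting the cross-covariance. The table shows that such a restriction enlarges the estimable set only in this cell, because the proof for $\nu_i>\nu_W+d/2$ leaves the latent law unchanged.

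## 5 Theory for common non-Gaussian families

The derivative bounds in Assumption 2(i) follow from Cauchy's inequalities for polynomials, for exponentials of quadratic polynomials, and for logistic or softplus functions of linear forms. They are preserved by sums and products. Assumption 2(ii) holds for all these functions. They are definable in the real exponential field, which is o-minimal (Wilkie, 1996), so the number of sign changes is uniformly bounded over all lines (van den Dries, 1998, Chapter 3).

**Corollary 1.** *Under Assumptions 1 and 2, the whole vector $\beta$ is consistently estimable, for all values of the smoothnesses, in each of the following cases.*

*(a) $k=1$ and the marginal distribution of $W$ is not normal.*

*(b) $g$ is bounded above or below, or has a critical point.*

*(c) $W=\sum_jg_j(U_j)$ and no $g_j$ is affine.*

Part (a) includes lognormal, logit-normal and non-Gaussian Tukey $g$-and-$h$ fields. Part (b) includes chi-squared fields, the product $U_1U_2$, and every non-negative confounder in the class. Part (c) includes sums of correlated lognormal fields.

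## 6 Several scales and unmodelled exposures

A confounder may combine factors of different smoothnesses. Let
$$W=\sum_{t=1}^Tg_t(U^{(t)}),\tag{2}$$
where $T$ is unknown and each $g_t$ satisfies Assumption 2. Suppose $(G,U^{(1)},\dots,U^{(T)})$ satisfies the spectral bounds of Assumption 1, with smoothness $\mu_t$ for the coordinates of $U^{(t)}$ and $\mu_1<\dots<\mu_T$. Let $\mu_*$ be the smallest $\mu_t$ for which $g_t$ has a Gaussian summand, with $\mu_*=\infty$ if there is none.

**Theorem 4.** *In this class, one sequence of estimators converges almost surely to $\beta_i$ whenever $\nu_i<\mu_*$. The conclusion of Theorem 3 holds if $\nu_i>\mu_*+d/2$, or if $X_i$ is Gaussian and $\nu_i\ge\mu_*$.*

Exposures smoother than the confounder need no model at all.

**Theorem 5.** *Let $Y=m+g(U)$, where $U$ and $g$ satisfy Assumptions 1 and 2 with $q=0$. Let $m$ be any function, possibly random and dependent on $U$, that almost surely lies in $C^\alpha(\mathcal D)$ for some $\alpha>\nu_W$.*

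*(a) There are estimators $\hat m_n$, depending only on the sites and the observations of $Y$, such that $\sup_{\mathcal D}|\hat m_n-\{m-m(0)\}|\to0$ almost surely whenever $g$ has no Gaussian summand.*

*(b) If $g$ has a Gaussian summand and $m$ is non-random, adding a fixed $C^\infty$ function to $m$ gives an equivalent measure on the paths of $Y$.*

Part (a) covers fixed covariates, nonlinear exposure-response functions and spatially varying coefficients, provided their total contribution is smoother than $W$. Part (b) is the usual Gaussian ambiguity between trend and residual.

## 7 Discussion

We have characterized consistent estimability of the slope in model (1) without assuming a separation of scales. Within this model, the known obstructions arise only when the confounder has an additive Gaussian term. Measurement error does not restore them.

Identification comes from stationarity of the latent field, which lets us attribute changes in local variability to changes in the level of $W$. This assumption matters. The scale mixtures of Datta and Stein (2026) multiply a GRF by a piecewise analytic scale field, and they retain the $d/2$ threshold.

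Three problems remain open. We prove no rates, and have a practical estimator only in the lognormal case. Theorem 4 does not settle non-Gaussian exposures with $\mu_*\le\nu_i\le\mu_*+d/2$. We also do not treat latent sources of different smoothnesses that combine non-additively.

# Supplementary materials

## S1 Main proofs

Section S1.1 records properties that latent paths have almost surely. Section S1.2 proves Theorem 2. Section S1.3 shows, by a deterministic argument, that two such paths producing the same $(X,Y)$ have the same slope. Section S1.4 turns this uniqueness into an estimator, and Section S1.5 proves necessity.

### S1.1 Local covariations

A *cube* means a closed cube with rational corners in the interior of $\mathcal D$, and $\operatorname{av}_B$ denotes the average over $B$. Let $\Delta_j$ be the $p$th order forward difference along the first axis with step $\ell_j=2^{-j}$. Put
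$$\delta_j\Xi=(\ell_j^{-\nu_a}\Delta_j\Xi_a)_a,\qquad\Sigma_j(B)=\operatorname{av}_B(\delta_j\Xi\,\delta_j\Xi^T),\qquad\Sigma_j=\Sigma_j(\mathcal D).$$

Call a path $\Xi$ *typical*, for given exponents, if each $\Xi_a$ is locally $C^\alpha$ for all $\alpha<\nu_a$, and the following hold for every cube $B$ and every integer $p>2\max_a\nu_a+d$.

- **(T1)** The eigenvalues of $\Sigma_j$ are bounded away from $0$ and $\infty$ for large $j$.
- **(T2)** $\Sigma_j(B)-\Sigma_j=O(j\ell_j^{d/2})$.
- **(T3)** $\sum_{j\le J}\ell_j^{-d/2}\{\Sigma_j(B)-\Sigma_j\}=O(J^{3/4})$ as $J\to\infty$ through powers of two.

Paths carry the topology of locally uniform convergence. The exponents in the next lemma need not be related to each other.

**Lemma S1.** *Fix the number of coordinates and an integer $M$. There is a compact set $\mathcal T_M$ of pairs (exponents, typical path) that has probability at least $1-2^{-M}$ under every law satisfying the bounds of Assumption 1 with constant $M$ and exponents in $[1/M,M]$.*

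*Proof.* All constants below are uniform over these laws. The transfer function of $\Delta_j$ is $\tau_j(\omega)=(e^{\iota\ell_j\omega_1}-1)^p$, and $|\tau_j|\le2^p\min(1,\ell_j|\omega|)^p$. The matrix $E\Sigma_j(B)$ does not depend on $B$. By Assumption 1, it lies between constant multiples of the diagonal matrix with entries
$$\int|e^{\iota\omega_1}-1|^{2p}(\ell_j+|\omega|)^{-2\nu_a-d}\,d\omega.$$
These entries are bounded away from $0$ and $\infty$.

For $j'\le j$, let $r_{aa'}(t)=\operatorname{Cov}\{\Delta_{j'}\Xi_a(s+t),\Delta_j\Xi_{a'}(s)\}$. We have $|F_{aa'}|\le M|\omega|^{-\nu_a-\nu_{a'}-d}$ and $|\tau_{j'}|\le2^p$. Plancherel's theorem gives
$$\|r_{aa'}\|_2^2\le C\int\min(1,\ell_j|\omega|)^{2p}|\omega|^{-2\nu_a-2\nu_{a'}-2d}\,d\omega\le C\ell_j^{2\nu_a+2\nu_{a'}+d}.$$
Let $S_j$ be the $(a,a')$ entry of $\Sigma_j(B)$, where $B$ is a cube or $\mathcal D$. By Isserlis' formula and the Cauchy–Schwarz inequality,
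$$|\operatorname{Cov}(S_{j'},S_j)|\le\frac{\|r_{aa}\|_2\|r_{a'a'}\|_2+\|r_{aa'}\|_2\|r_{a'a}\|_2}{|B|\,(\ell_{j'}\ell_j)^{\nu_a+\nu_{a'}}}\le C(\ell_{j'}\ell_j)^{d/2}\,2^{-(j-j')/2}.$$
Hence $\operatorname{Var}S_j\le C\ell_j^d$, and the sum in (T3) has variance at most $CJ$. Chebyshev's inequality and union bounds give (T1)–(T3), with implied constants that are tight uniformly over the laws. By Kolmogorov's criterion, so is the $C^\alpha$ norm of $\Xi_a$ on a fixed ball, provided $\nu_a>\alpha+\epsilon$ for a fixed $\epsilon>0$.

Take $\alpha$ rational and non-integer, $\epsilon$ rational, and balls of integer radius. Typicality then follows from countably many conditions of the form: *if the exponents lie in a given open set, a given bound holds with constant $C$*. Each such condition defines a closed set of pairs. Choose the constant in the $r$th condition so that it fails with probability at most $2^{-M-r}$. The intersection of these sets is compact by the Arzelà–Ascoli theorem. ∎

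The first statement below is an elementary form of paralinearization (Bony, 1981).

**Lemma S2.** *Let $\Xi$ be typical, and let $V$ be a subvector whose coordinates share the exponent $\nu$.*

*(a) For smooth $f$, and differences $\Delta$ of order $p>\nu$ with step $\ell\to0$,*
$$\Delta f(V)=\nabla f(V)^T\Delta V+o(\ell^\nu)\quad\text{uniformly on }\mathcal D.$$

*(b) For continuous $\varphi$ and every cube $B$, $\operatorname{av}_B(\varphi\,\delta_j\Xi\,\delta_j\Xi^T)-\Sigma_j\operatorname{av}_B\varphi\to0$.*

*(c) If $f$ is analytic and not identically zero, then $\{s:f(V(s))\ne0\}$ is dense in $\mathcal D$.*

*Proof.* (a) Choose a non-integer $\alpha<\nu$ with $\min(2\alpha,\alpha+1)>\nu$. Write $V(s+te_1)=P(t)+R(t)$, where $P$ is the Taylor polynomial of degree $\lfloor\alpha\rfloor$ and $R(t)=O(t^\alpha)$. Then
$$f(V(s+te_1))=f(P(t))+\nabla f(V(s))^TR(t)+O(t^{\alpha+1}+t^{2\alpha}).$$
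Now use $\Delta f(P)=O(\ell^p)$ and $\Delta R=\Delta V$.

(b) By (T2), this holds for step functions on subcubes. Approximate $\varphi$ uniformly, noting that $\operatorname{av}_B|\delta_j\Xi|^2$ is bounded.

(c) Suppose $f(V)=0$ on a cube. Then (a), (b) and (T1) show that $\nabla f(V)=0$ there. Repeating the argument, all derivatives of $f$ vanish at some point, so $f\equiv0$. ∎

### S1.2 Proof of Theorem 2

Let $g$ and $\tilde g$ be analytic, possibly on spaces of different dimensions. Their brackets correspond through the formal expressions defining them. Write $x\sim_c\tilde x$ if corresponding brackets agree at $x$ and $\tilde x$, and $\tilde g(\tilde x)=g(x)+c$. Taking $\tilde g=g$, define the closed set $L(x)=\{y:y\sim_0x\}$.

The inner products of the gradients spanning $H_x$ are themselves brackets. So the values of the brackets at $x$ determine $\dim H_x$, and hence whether $x$ is regular.

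**Lemma S3.** *Suppose $x$ is regular and $x\sim_c\tilde x$. For every $z$ there is $\tilde z$ with $z\sim_c\tilde z$ and $|\tilde z-\tilde x|=\operatorname{dist}(z,L(x))$.*

*Proof.* Let $y$ be a point of $L(x)$ nearest to $z$. It is regular, and $y\sim_c\tilde x$. Among $g$ and its brackets, choose $f_1,\dots,f_r$ whose gradients form a basis of $H_y$. Their gradients also span $H_w$ for $w$ near $y$. So near $y$, the set $L(x)$ is the level set of $(f_1,\dots,f_r)$, a manifold with normal space $H_y$. Hence $z-y=\nabla a(y)$ for some $a=\sum_l\gamma_lf_l$.

Put $\tilde a=\sum_l\gamma_l\tilde f_l$ and $\tilde z=\tilde x+\nabla\tilde a(\tilde x)$. Since $\Gamma(a,a)(y)=\Gamma(\tilde a,\tilde a)(\tilde x)$, we have $|\tilde z-\tilde x|=|z-y|$.

For small $t$ and $w$ near $y$, define $a_t$ by
$$a_t(w+t\nabla a(w))=a(w)+\tfrac t2|\nabla a(w)|^2.$$
Differentiating in $w$ and then in $t$ gives
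$$\nabla a_t(w+t\nabla a(w))=\nabla a(w),\qquad\partial_ta_t=-\tfrac12\Gamma(a_t,a_t).$$
Therefore, if $f$ is $g$ or a bracket,
$$\frac{d^n}{dt^n}f(y+t\nabla a(y))\Big|_{t=0}=\big[\{\partial_t+\Gamma(a_t,\cdot)\}^nf\big]_{t=0}(y).$$
Eliminate $\partial_t$ using the equation for $a_t$. For $n\ge1$, the right side becomes a linear combination of brackets at $y$, with coefficients that do not depend on $g$. The same formula holds for $\tilde f$ at $\tilde x$. By analyticity in $t\in\mathbb R$, we get $f(z)-f(y)=\tilde f(\tilde z)-\tilde f(\tilde x)$. Thus $z\sim_c\tilde z$. ∎

*Proof of Theorem 2.* If $\partial_vg\equiv1$, then $\nabla g$ and all brackets are invariant under translation by $v$, while $g$ is not. Conversely, suppose $x\sim_cx'$ for regular $x,x'$ and some $c\ne0$. We construct a Gaussian summand.

*Step 1: a quotient space and an isometry.* Let $y,z$ be regular. Lemma S3, with gap $0$, gives $\operatorname{dist}(y',L(z))\le\operatorname{dist}(z',L(y))$ for all $y'\in L(y)$ and $z'\in L(z)$. By symmetry, equality holds. So the sets $L(y)$, for regular $y$, are equidistant and form a metric space. Let $Q$ be its completion, with metric $\rho$.

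The map $y\mapsto L(y)$ extends to a 1-Lipschitz map $\pi:\mathbb R^k\to Q$. By continuity, $\rho(\pi y,\pi z)=\operatorname{dist}(y,L(z))$ for all $y$ and all regular $z$.

Given $y\in\mathbb R^k$ and $\zeta\in Q$, there is $z$ with $\pi z=\zeta$ and $|z-y|=\rho(\pi y,\zeta)$. To see this, approximate $\zeta$ by sets $L(z_n)$, take their nearest points to $y$, and pass to a convergent subsequence. Thus $\pi$ maps closed balls onto closed balls of the same radius. In particular, $\pi$ is open, closed balls of $Q$ are compact, and $\operatorname{dist}(y,\pi^{-1}K)=\rho(\pi y,K)$ for $K\subset Q$.

If $\pi y=\pi y'$ and regular points $y_n$ tend to $y$, then $\operatorname{dist}(y',L(y_n))\to0$, so $g(y')=g(y)$. Hence $g=\bar g\circ\pi$ with $\bar g$ continuous.

By Lemma S3, each regular $z$ has a regular partner $z'$ with $z\sim_cz'$. Set $\phi L(z)=L(z')$. Using the gap $-c$ shows that $\phi$ is a bijection. Lemma S3, applied to an arbitrary pair of partners, shows that $\phi$ and $\phi^{-1}$ are 1-Lipschitz. So $\phi$ extends to an isometry of $Q$ with
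$$\bar g\circ\phi=\bar g+c.$$

*Step 2: convexity can be read from $Q$.* For a nonempty closed $S\subset\mathbb R^k$, let
$$e_S(y)=\lim_{R\to\infty}\Big\{\max_{|z-y|\le R}\operatorname{dist}(z,S)-R\Big\}.$$
The expression in braces is non-increasing in $R$. We claim that $e_S(y)>0$ exactly when $y$ lies outside the closed convex hull of $S$.

If $y$ is outside, moving along the outward normal gives $e_S(y)>0$. Conversely, suppose $e_S(y)=e>0$. There are points $z_R$ with $|z_R-y|\to\infty$ and $|z_R-a|\ge|z_R-y|+e$ for all $a\in S$. A limit $w$ of the directions of $z_R-y$ satisfies $(y-a)\cdot w\ge e$ on $S$. This proves the claim.

When $S=\pi^{-1}K$, the value $e_S(y)$ is determined by $\pi y$, $K$ and $\rho$. So the closed convex hull of $\pi^{-1}K$ equals $\pi^{-1}\hat K$ for a closed set $\hat K$, and $K\mapsto\hat K$ commutes with isometries of $Q$. Call $K$ a *core* if it is nonempty and compact and $\pi^{-1}K$ is convex. Then $\phi$ and $\phi^{-1}$ map cores to cores.

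*Step 3: a minimal core exists.* Let $S=\pi^{-1}\hat K$ be the closed convex hull of $L(x)$. Suppose $\hat K$ is unbounded. Then there are $y_n\in S$ with $|y_n-x|=\operatorname{dist}(y_n,L(x))\to\infty$. Let $w$ be a limit of the directions of $y_n-x$. By convexity, $x+w\in S$. However, $|y_n-a|\ge|y_n-x|$ for $a\in L(x)$, so $(a-x)\cdot w\le0$ on $L(x)$ and hence on $S$. This is a contradiction.

So $\hat K$ is a core. The intersection of a chain of cores is a core, so Zorn's lemma gives a minimal core $K$. Put $E_n=\pi^{-1}(\phi^nK)$ for $n\in\mathbb Z$, and $E=E_0$.

*Step 4: the sets $E_n$ are translates.* The function $\operatorname{dist}(\cdot,E_m)$ is convex and factors through $\pi$. Its minimizers on $E_n$ therefore form the preimage of a core. By minimality, it is constant on $E_n$. The same holds with $m$ and $n$ exchanged.

Take a closest pair of points of $E$ and $E_n$, with difference $t_n$. If $t_n=0$, the sets coincide. Otherwise they lie on opposite sides of the slab bounded by the hyperplanes through these points orthogonal to $t_n$. Each point of either set is at distance $|t_n|$ from the other set, so both sets lie in those hyperplanes. In all cases,
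$$E_n=E+t_n,\qquad t_n\perp E-E.$$

Now $|t_n-t_m|$ is the distance between $\phi^nK$ and $\phi^mK$, which depends only on $n-m$. So $t_n\mapsto t_{n+1}$ extends to an isometry $y\mapsto Oy+a$ of $\mathbb R^k$. As $t_0=0$, we get $t_n=nv+O(1)$, where $v$ is the projection of $a$ on the fixed space of $O$.

Fix $e\in E$. Since $\bar g$ is bounded on $K$, we have $g(e+t_n)=nc+O(1)$. So $t_n$ is unbounded and $v\ne0$.

*Step 5: translation by $v$ acts on $Q$.* From Step 4,
$$\operatorname{dist}(y,E_n)^2=\operatorname{dist}(y,E)^2-2(y-e)\cdot t_n+|t_n|^2.$$
Consequently,
$$\eta(y):=\frac{(y-e)\cdot v}{|v|}=\lim_{n\to\infty}\{|t_n|-\rho(\pi y,\phi^nK)\}.$$
Thus $\eta=\bar\eta\circ\pi$, and $\bar\eta\circ\phi-\bar\eta$ is constant.

The point $y+v$ is the unique maximizer of $\eta$ on the ball of radius $|v|$ about $y$. Hence $\pi(y+v)$ is the unique maximizer of $\bar\eta$ on the ball of radius $|v|$ about $\pi y$. It follows that $T(\pi y)=\pi(y+v)$ is well defined and commutes with $\phi$. Translation by $-v$ gives its inverse. Both maps are 1-Lipschitz, since distances in $Q$ are attained by lifts. So $\psi=\phi^{-1}T$ is an isometry.

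*Step 6: conclusion.* For every $y$,
$$\rho(\psi^n\pi y,K)=\operatorname{dist}(y+nv,E+t_n)=O(1),\qquad\bar g(\psi^n\pi y)=g(y+nv)-nc.$$
An orbit of an isometry that stays in a compact set returns arbitrarily close to its starting point at arbitrarily large times. So the sequence $g(y+nv)-nc$ is bounded and has $g(y)$ as a limit point.

By Assumption 2(ii), this sequence is eventually convex or concave, so it converges, and its limit is $g(y)$. Comparing the limits for $y$ and $y+v$ gives $g(y+v)=g(y)+c$ for all $y$. Then $t\mapsto g(y+tv)-tc$ is periodic and eventually convex or concave, hence constant. Therefore $\partial_{v/c}\,g\equiv1$. ∎

### S1.3 Uniqueness of the slope

The next result compares two descriptions of the same data. Either confounder may be absent, in which case it is zero and its smoothness is $\infty$. The case $q=0$ is allowed.

**Proposition S1.** *Let $(G,U)$ and $(\tilde G,\tilde U)$ be typical, with transformations satisfying Assumption 2. Put $W=g(U)$ and $\tilde W=\tilde g(\tilde U)$. Suppose that on $\mathcal D$,*
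$$X_i=h_i(G_i)=\tilde h_i(\tilde G_i),\qquad\tilde W=W+X^Tb+S.$$
*Let $\nu$ be the minimum of $\nu_W$, $\tilde\nu_W$ and those $\nu_i$ with $b_i\ne0$. Suppose $\nu<\infty$, and $\Delta_jS=o(\ell_j^\nu)$ uniformly on each cube for all large $p$. Then:*

*(i) $\nu_W=\tilde\nu_W=\nu$.*

*(ii) There are linear forms $\lambda,\tilde\lambda$ such that $\tilde W-W-\tilde\lambda(\tilde U)+\lambda(U)$ is constant on $\mathcal D$. Both forms vanish if $g$ has no Gaussian summand.*

*Proof.* Fix a sufficiently large $p$. By Lemma S2, $\operatorname{av}_B(\Delta_jX_i)^2$ is of exact order $\ell_j^{2\nu_i}$, so $\nu_i=\tilde\nu_i$. By (T1), we may pass to a subsequence of scales along which $\Sigma_j\to\Sigma$ and $\tilde\Sigma_j\to\tilde\Sigma$, with both limits positive definite.

*Step 1: an observable bracket.* For sequences of functions $a_j,a_j'$, let $[a,a']$ be the continuous function whose average over each cube is $\lim_j\operatorname{av}_B(a_ja_j'^T)$, when it exists. Put $x_j=(\ell_j^{-\nu_i}\Delta_jX_i)_i$. For a function $P$, put $dP_j=\ell_j^{-\nu}\Delta_jP$. Define
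$$\{P,P'\}=[dP,dP']-[dP,x]\,[x,x]^{-1}[x,dP'].$$
This definition is the same under both descriptions. By Lemma S2,
$$[x,x]=\operatorname{diag}\{h_i'(G_i)\}\,\Sigma_{GG}\,\operatorname{diag}\{h_i'(G_i)\},\tag{S1}$$
which is invertible.

Suppose $P$ is a smooth function $f(U)$ plus a multiple of $X^Tb+S$. By Lemma S2(a), $dP_j$ equals $1_{\{\nu_W=\nu\}}\nabla f(U)^T\delta_jU$, plus a fixed linear combination of the entries of $x_j$, plus a term vanishing in $L^2(B)$. The linear combination does not affect $\{\cdot,\cdot\}$. For two such functions, Lemma S2(b) gives
$$\{P,P'\}=1_{\{\nu_W=\nu\}}\nabla f(U)^TA\,\nabla f'(U),\qquad A=\Sigma_{UU}-\Sigma_{UG}\Sigma_{GG}^{-1}\Sigma_{GU}>0.\tag{S2}$$
The same formula holds for the second description.

*Step 2: proof of (i).* The function $W=g(U)=\tilde g(\tilde U)-X^Tb-S$ has the required form under both descriptions. By (S2) and Lemma S2(c), $\{W,W\}\not\equiv0$ if and only if $\nu_W=\nu$, and also if and only if $\tilde\nu_W=\nu$.

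If neither equality holds, then $d(X^Tb)_j\to0$ in $L^2(B)$. But in that case some $b_i\neq0$ has $\nu_i=\nu$, and this contradicts the invertibility of (S1).

*Step 3: the brackets agree.* Change the coordinates of $U$ and $\tilde U$ linearly so that $A$ and $\tilde A$ are identity matrices. This preserves analyticity, Assumption 2(ii), and the presence of a Gaussian summand. By (S2) and induction, each bracket of $g$ at $U(s)$ equals the corresponding bracket of $\tilde g$ at $\tilde U(s)$, for all interior $s$.

*Step 4: removing the Gaussian summand.* Let $\mathcal N$ be the subspace of vectors $v$ for which $\partial_vg$ is constant. Let $\lambda$ be the linear form that vanishes on $\mathcal N^\perp$ and has $\partial_v\lambda=\partial_vg$ for $v\in\mathcal N$. Then $\lambda=0$ exactly when $g$ has no Gaussian summand.

The function $g_0=g-\lambda$ is invariant under translations in $\mathcal N$ and has no Gaussian summand. Its gradient, and the gradients of its brackets, are orthogonal to $\nabla\lambda$. So $g$ and $g_0$ have the same brackets, except that
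$$\Gamma(g,g)=\Gamma(g_0,g_0)+|\nabla\lambda|^2.$$

Call $u$ *generic* if it is regular for $g_0$ and the gradients of the brackets alone span a space of maximal dimension at $u$. The remaining points lie in the zero set of a nonzero analytic function.

At a generic $u$, the vector $\nabla g_0(u)$ lies in that span. Otherwise the constant rank theorem gives a curve of regular points on which all brackets are constant and $g_0$ is not, contrary to Theorem 2. Hence $|\nabla\lambda|$ is the distance from $\nabla g(u)$ to the span. This distance is determined by inner products of gradients, that is, by the brackets of $g$ at $u$.

Define $\tilde\lambda$ and $\tilde g_0$ in the same way. By Lemma S2(c), both $U(s)$ and $\tilde U(s)$ are generic for $s$ in a dense set $\mathcal O$ of interior points. Step 3 now gives $|\nabla\lambda|=|\nabla\tilde\lambda|$. So the brackets of $g_0$ and $\tilde g_0$ also agree along the two paths.

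*Step 5: proof of (ii).* Put $c(s)=\tilde g_0(\tilde U(s))-g_0(U(s))$, and take $s,s'\in\mathcal O$. Apply Lemma S3 from $\tilde g_0$ to $g_0$, with the pair $(\tilde U(s),U(s))$ and the point $\tilde U(s')$. It gives a point $z$ with the same brackets as $U(s')$ and with
$$g_0(z)=\tilde g_0(\tilde U(s'))-c(s)=g_0(U(s'))+c(s')-c(s).$$
Both $z$ and $U(s')$ are regular, so Theorem 2 gives $c(s)=c(s')$. By continuity, $c$ is constant on $\mathcal D$. ∎

A *candidate* consists of $k$, the exponents, transformations satisfying Assumption 2, a slope vector, and a typical path. It determines $(X,Y)$ through (1).

**Proposition S2.** *Suppose two candidates give the same $(X,Y)$ on $\mathcal D$, and the first satisfies (a), (b) or (c) of Theorem 1 for $X_i$. Then $\beta_i=\tilde\beta_i$.*

*Proof.* Put $b=\beta-\tilde\beta$, so that $\tilde W=W+X^Tb$. Proposition S1(i) shows that $\nu_l\ge\nu_W=\tilde\nu_W$ whenever $b_l\ne0$. This settles case (b). Proposition S1(ii) gives
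$$X^Tb=\tilde\lambda(\tilde U)-\lambda(U)+\text{constant}.\tag{S3}$$
In case (a), $X^Tb$ is therefore constant. Proposition S1(i), with both confounders absent, then forces $b=0$.

Consider case (c), and suppose $b_i\ne0$. Among the indices $l$ with $b_l\ne0$ and $h_l$ not affine, let $I$ be the set with the smallest smoothness, and call that smoothness $\mu$. Then $\nu_W\le\mu\le\nu_W+d/2$.

Comparing the diagonal of (S1) under the two candidates shows that $\tilde h_l^{-1}\circ h_l$ has a constant positive derivative on the interval $G_l(\mathcal D)$. So $\tilde G_l$ is a non-constant affine function of $G_l$ on $\mathcal D$.

Fix cubes $B,B'$, and take $j_0$ so large that the differences below use only points of $\mathcal D$. For $l\in I$, and $J$ a power of two, define
$$T_{l,J}(P)=\frac1J\sum_{j=j_0}^J\ell_j^{-2\mu}(\operatorname{av}_B-\operatorname{av}_{B'})(\Delta_jG_l\,\Delta_jP).$$
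If $P$ is a coordinate of $\Xi$ with exponent $\nu_P\ge\nu_W$, the $j$th term is $\ell_j^{\nu_P-\mu}$ times an entry of $\Sigma_j(B)-\Sigma_j(B')$. As $\nu_P-\mu\ge-d/2$, we get $T_{l,J}(P)\to0$, by (T2) if the inequality is strict and by (T3) otherwise. The same holds for the coordinates of $\tilde U$, because $\Delta_jG_l$ is a constant multiple of $\Delta_j\tilde G_l$.

Apply $T_{l,J}$ to (S3). The right side tends to zero, and so do the contributions of the Gaussian exposures on the left. Exposures with smoothness above $\mu$ contribute nothing in the limit, by Lemma S2. For the remaining terms, Lemma S2 gives
$$\sum_{l'\in I}\Big(\frac1J\sum_{j=j_0}^J\Sigma_j\Big)_{ll'}\,b_{l'}\,(\operatorname{av}_B-\operatorname{av}_{B'})\,h_{l'}'(G_{l'})\to0,\qquad l\in I.$$
By (T1), the averaged matrices are uniformly positive definite for large $J$. So for $l\in I$, the function $h_l'(G_l)$ has the same average over all cubes, and is constant. By Lemma S2(c), $h_l'$ is constant. This contradicts the choice of $I$. ∎

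### S1.4 Proof of Theorem 1

*Compact sets of candidates.* For an integer $M$, consider the candidates that satisfy all of the following:

- $k\le M$ and $|\beta|\le M$;
- Assumption 2 holds with constant $M$, and $\max_{|u|\le1}|\nabla g(u)|\ge1/M$;
- the pair (exponents, path) lies in $\mathcal T_M$.

Let $\mathcal K_M$ be the union of these sets over all levels up to $M$. Give the transformations the topology of locally uniform convergence of all derivatives. The bounds in Assumption 2(i) define a compact set in this topology, and the bound on sign changes is a closed condition.

So $\mathcal K_M$ is compact. The map $\kappa\mapsto(X_\kappa,Y_\kappa)$ from candidates to continuous functions on $\mathcal D$ is continuous in the supremum norm. By Lemma S1, the true candidate almost surely lies in some $\mathcal K_M$.

*The estimator.* Enumerate the cubes as $B_1,B_2,\dots$, and let $N_{rn}$ be the number of the first $n$ sites in $B_r$. By density, $N_{rn}\to\infty$ for each $r$.

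Say that $\kappa$ *fits at level $M$* if $\kappa\in\mathcal K_M$ and the following holds for each $r$ with $N_{rn}\ge1$. The average, over those sites, of the data minus $(X_\kappa,Y_\kappa)$ has norm at most $Mr\,N_{rn}^{-1/4}$.

Let $M_n$ be the least level at which some candidate fits. Let $\hat\beta_{n,i}$ be the minimum of $\beta_i$ over the compact set of candidates fitting at that level, or zero if there is no such level. This is measurable. Indeed, by compactness, the data sets admitting a fit at level $M$ with $\beta_i\le t$ form a closed set.

*Consistency.* Let $S_N$ be the sum of the first $N$ measurement errors in a given cube. The Hájek–Rényi inequality gives
$$P\Big(\sup_NN^{-3/4}|S_N|>t\Big)\le Ct^{-2}.$$
Take $t=Mr$ and sum over $r$. It follows that, almost surely, the true candidate fits at some level $M_0$ for all $n$. Hence $M_n\le M_0$.

Let $\kappa_n$ be any candidates fitting at level $M_n$, and let $\tilde\kappa\in\mathcal K_{M_0}$ be a limit point. Then $(X_{\tilde\kappa},Y_{\tilde\kappa})=(X,Y)$. Otherwise some coordinate of the difference has constant sign and is bounded away from zero on some $B_r$. The same is then true for $\kappa_n$ along a subsequence. But its average over the sites in $B_r$ is at most $2M_0r\,N_{rn}^{-1/4}$ in absolute value, which tends to zero.

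By Proposition S2, $\tilde\beta_i=\beta_i$. This holds for every limit point, so $\hat\beta_{n,i}\to\beta_i$. ∎

### S1.5 Proof of Theorem 3

Since (a) fails, there is $v$ with $g(u+tv)=g(u)+t$. Since (b) and (c) fail, one of the following two cases applies.

*Case 1: $X_i=\alpha_0+\alpha_1G_i$ and $\nu_i\ge\nu_W$.* Put $\tilde U=U-b\alpha_1G_iv$ and $\tilde g=g-b\alpha_0$. Then $\tilde g(\tilde U)=W-bX_i$. With slope $\beta_i+b$, the pair $(X,Y)$ is unchanged.

Write $(G,\tilde U)=\Lambda(G,U)$. As $\nu_i\ge\nu_W$, the matrix $\Phi^{-1/2}\Lambda\Phi^{1/2}$ and its inverse are bounded in $\omega$. So $\Lambda F\Lambda^T$ satisfies Assumption 1.

*Case 2: $\nu_i>\nu_W+d/2$.* Keep the latent law and the transformations fixed. Since $F\ge\Phi/M$, we can realize $(G,U)$ as $(G,U^\circ+\xi v)$. Here $\xi$ is a scalar stationary GRF, independent of $(G,U^\circ)$, with spectral density $\epsilon(1+|\omega|)^{-2\nu_W-d}$ for a small $\epsilon>0$. Then
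$$Y=X^T\beta+g(U^\circ)+\xi.$$
The Cameron–Martin space of $\xi$ is the Sobolev space $H^{\nu_W+d/2}(\mathbb R^d)$. Shifts by its elements give equivalent measures (Bogachev, 1998, Theorem 2.4.5).

Almost surely, $X_i$ is locally $C^\alpha$ for some $\alpha>\nu_W+d/2$. After multiplication by a smooth cutoff equal to one on $\mathcal D$, it lies in this Sobolev space. Given $(G,U^\circ)$, changing $\beta_i$ by $b$ shifts $\xi$ by $bX_i$ on $\mathcal D$. The conditional laws are therefore equivalent, and so are the laws of $(X,Y)$.

In both cases, equivalence persists after adding independent measurement errors. An estimator consistent under both models would converge almost surely along a common subsequence to two different limits, which is impossible. ∎

## S2 Remaining proofs

*Proof of Proposition 1.* Let $\delta\Xi=(\delta G,\delta U)$ be the normalized differences with step $1/n$. As a field on the integer lattice, its spectral density matrix on $[-\pi,\pi]^d$ has diagonal entries at most
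$$C|e^{\iota\omega_1}-1|^{2p}\sum_{z\in\mathbb Z^d}|\omega+2\pi z|^{-2\nu_a-d}.$$
This is bounded because $2p\ge2\nu_a+d$. So the covariance matrix of $\delta\Xi$ over any block has bounded norm.

By the Hanson–Wright inequality, the block average of $\delta\Xi\,\delta\Xi^T$ differs from its mean $\bar\Sigma_n$ by more than a small $\epsilon$ with probability at most $C\exp(-\epsilon^2\lfloor\sqrt n\rfloor^d/C)$. By the Borel–Cantelli lemma, the largest deviation over all blocks tends to zero almost surely. As in Lemma S1, the eigenvalues of $\bar\Sigma_n$ are bounded away from $0$ and $\infty$.

The block residuals are unchanged if $Y$ is replaced by $W$. Lemma S2(a) and uniform continuity then give, uniformly over blocks,
$$n^{2\nu_W}\hat\sigma_B^2=A_n\{W(s_B)-a_0\}^2+o(1),$$
where $A_n$ is the Schur complement of the $G$ entry in $\bar\Sigma_n$. As $W-a_0$ has constant sign, there are constants $\gamma_n\ne0$ such that
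$$Y(s_B)=a_0+\beta X(s_B)+\gamma_n\hat\sigma_B+o(1).$$
Rescaling $\hat\sigma_B$ by $\gamma_n$ does not change the coefficient of $X$. After rescaling, the averaged Gram matrix of the regressors converges to that of $1$, $X$ and $W-a_0$ in $L^2(\mathcal D)$. This limit is nonsingular, since by Lemma S2 and (T1) the roughest terms of a linear relation between $X$ and $W$ cannot cancel. The result follows. ∎

*Proof of Corollary 1.* By Theorem 1, it is enough to rule out $\partial_vg\equiv1$. For $k=1$, this identity makes $g$ affine and $W$ normal. In general, it makes $g$ unbounded in both directions and free of critical points. In case (c), $\sum_jv_jg_j'(u_j)\equiv1$ makes each $v_jg_j'$ constant. This forces $v=0$, a contradiction. ∎

*Proof of Theorem 4.* Use the estimator of Section S1.4 with candidates of the form (2). At level $M$, require also that $T\le M$ and $\mu_{t+1}-\mu_t\ge1/M$, which keeps the sets compact. It remains to prove uniqueness.

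Suppose two candidates give the same $(X,Y)$, with $b=\beta-\tilde\beta$, $b_i\ne0$ and $\nu_i<\mu_*$. Apply Proposition S1 to the roughest term of each confounder, collecting all other terms in $S$. Each of those is strictly smoother than the roughest term of its own sum, so the hypothesis on $S$ holds.

Part (i) gives $\mu_1=\tilde\mu_1\le\nu_i<\mu_*$. So $g_1$ has no Gaussian summand, and by part (ii) the two roughest terms differ by a constant. Cancel them, absorb the constant in $S$, and repeat. Eventually one sum is empty while $\nu\le\nu_i<\infty$, which contradicts part (i).

The negative statements follow from Section S1.5, applied to the term with smoothness $\mu_*$. ∎

*Proof of Theorem 5.* Add $m$ to the candidates. At level $M$, require $\|m\|_{C^\alpha}\le M$ for some non-integer rational $\alpha\in[\nu_W+1/M,M]$ with denominator at most $M$. The resulting sets are compact, and the true candidate almost surely lies in one of them.

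If two candidates give the same $Y$, then $\tilde W=W+S$ with $S=m-\tilde m$. For large $p$, we have $\Delta_jS=o(\ell_j^\nu)$ with $\nu=\min(\nu_W,\tilde\nu_W)$. If $g$ has no Gaussian summand, Proposition S1 with $q=0$ shows that $m-\tilde m$ is constant.

By the argument of Section S1.4, the functions $m-m(0)$ of all candidates fitting at level $M_n$ converge uniformly to the true one. Take $\hat m_n$ to be their pointwise minimum. This proves (a). Part (b) follows from Case 2 of Section S1.5, with the added function in place of $bX_i$. ∎
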